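\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\opt}{\textup{OPT}}
\newcommand{\urc}{\mathcal{U}_{r,c}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\diag}[1]{\textup{diag}(#1)}

\title{An Elementary $\tilde{O}(1/\epsilon)$ Iteration Parallel Algorithm\\ for Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal transport problem asks for the cheapest coupling of two distributions on $n$ points. Jambulapati, Sidford and Tian \cite{JST19} proved that a first-order method solves it to additive error $\epsilon$ in $\tilde O(1/\epsilon)$ parallel depth and $\tilde O(n^2/\epsilon)$ work. Their proof, and its later simplifications, analyze extragradient methods with a regularizer coupling the primal and dual variables. We give a short, self-contained proof of their theorem with one logarithmic factor removed, matching the bound of \cite{JT23}. The algorithm is Sinkhorn's row and column scaling with a price on each column, and each price is multiplied in every iteration by the relative load of its column. The analysis is one telescoping sum, and the only analytic fact it needs is $\log s\le s-1$.
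\end{abstract}

\section{Introduction}
\label{sec:intro}

Transport distances are a standard way to compare distributions in learning, vision and statistics. The size of the instances in these areas has motivated a long search for approximation algorithms that are parallel and take time nearly linear in the input \cite{Cut13,AWR17,DGK18,BJKS18,Qua19,JST19,JT23}.

An instance consists of probability vectors $r,c\in\R^n$ and costs $C\in\R^{n\times n}_{\ge0}$, whose largest entry we denote by $L$. The task is to approximate
\begin{equation}
\label{eq:ot}
\opt:=\min_{X\in\urc}\inprod{C}{X},\qquad
\urc:=\{X\in\R^{n\times n}_{\ge0}\mid X\1=r,\ X^\top\1=c\}.
\end{equation}
A matrix in $\urc$ of cost at most $\opt+\epsilon$ is an \emph{$\epsilon$-approximate transportation plan}. If $n=1$ or $\epsilon\ge L$ then $rc^\top$ is such a plan, so we assume $n\ge2$ and $0<\epsilon<L$.

\subsection{Our Contributions}

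We give a new proof of the main theorem of \cite{JST19}. That theorem approximately minimizes an $\ell_1$-penalized form of \eqref{eq:ot}, and hence finds an $\epsilon$-approximate plan, in $O(L\log n\log\gamma/\epsilon)$ depth and $n^2$ times as much work, where $\gamma=L\log n/\epsilon$. We prove the same statement without the factor $\log\gamma$ (Theorem~\ref{thm:main}).

Our algorithm keeps a price $y_j>0$ for each column $j$. It adds the prices to the costs, takes a multiplicative-weights step, and rescales the rows. If column $j$ now holds $\rho_j$ times its target mass, the algorithm divides the column by $\rho_j$ and multiplies its price by $\rho_j$. The proof reads the update $y_j\gets\rho_jy_j$ in two ways.
\begin{itemize}
\item \emph{The increment of $y_j$ is $y_j(\rho_j-1)$.} Up to the weight $c_j$, this is price times constraint violation. So the primal-dual interaction term, which extragradient analyses must work to control, telescopes exactly.
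\item \emph{The increment of $\log y_j$ is $\log\rho_j\le\rho_j-1$.} So the final price bounds the total shortfall of column $j$ over the whole run.
\end{itemize}
These observations are Lemmas~\ref{lem:cost} and~\ref{lem:feas}, and adding the two lemmas gives the theorem. There is no inner loop, extragradient step or projection onto a box. The proof uses no Hessian bound, no strong or area convexity, and no minimax or duality theorem.

The contribution is the algorithm and its proof; the improved running time is already in \cite{JT23}. Like the theorem of \cite{JST19}, our result concerns the transport constraints. We do not reprove the results of \cite{She17,JT23} for general box-simplex games.

\subsection{Previous Work}

{\bf Optimal transport.} Sinkhorn's algorithm, popularized for this problem by \cite{Cut13}, alternately rescales the rows and columns of a fixed matrix. It was shown to take nearly linear time in \cite{AWR17}, whose rounding procedure we reuse, and its work was bounded by $\tilde O(n^2L^2/\epsilon^2)$ in \cite{DGK18}. The bound $\tilde O(n^2L/\epsilon)$ was first reached in \cite{BJKS18,Qua19}, by reductions to sequential or second-order solvers. A parallel first-order method with this bound was then given in \cite{JST19}.

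A different proof appears in \cite{LCH23}, and \cite{BL26} implements its algorithm in linear space. It analyzes an entropy-regularized extragradient method with clipped dual variables, and loses further logarithmic factors. Two features of our method are already present there: the row sums are enforced exactly, and the dual variable of column $j$ is weighted according to $c_j$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference} & \textbf{Work} ($L=1$) & \textbf{Approach} & \textbf{Analysis}\\
\hline\hline
\cite{JST19} & $O(n^2\log n\log\gamma/\epsilon)$ & Extragradient, inner loop & Area convexity\\
\hline
\cite{CST21} & $\tilde O(n^2/\epsilon)$ & Extragradient, inner loop & Relative Lipschitzness\\
\hline
\cite{LCH23} & $\tilde O(n^2/\epsilon)$ & Regularized extragradient & Control of dual trajectory\\
\hline
\cite{JT23} & $O(n^2\log n/\epsilon)$ & Extragradient & Area convexity, rel.\ smoothness\\
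\hline
This work & $O(n^2\log n/\epsilon)$ & Scaling with prices & $\log s\le s-1$\\
\hline
\end{tabular}
\caption{Proofs of a parallel first-order $\tilde O(1/\epsilon)$ iteration bound for optimal transport.}
\end{table}

{\bf Box-simplex objectives.} The proof in \cite{JST19} views the penalized problem as a game between a simplex and a box, and applies Sherman's area convexity technique \cite{She17}. It verifies a matrix inequality for a non-separable regularizer, analyzes dual extrapolation under that inequality, and proves linear convergence of an alternating scheme that computes the proximal steps. In \cite{CST21}, area convexity is replaced by a local relative Lipschitzness condition for the same kind of regularizer. The simplest earlier proof we know is that of \cite{JT23}, which needs only a constant number of alternating steps per iteration. It still requires joint convexity and area convexity of the regularizer, a relative smoothness analysis of the subproblems, and an error-tolerant extragradient analysis with an auxiliary sequence. Our proof needs none of these.

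{\bf Proximal scaling methods.} The closest algorithm to ours is IPOT \cite{XWWZ20} with one warm-started Sinkhorn step per iteration. By \cite{CS26}, this coincides with the Bregman Douglas--Rachford method of \cite{MXZ25}. It is what Algorithm~\ref{alg:main} becomes if the price update $y\gets\rho\circ y$ is replaced by $y\gets y+\log\rho$. Hou and Toh \cite{HT26} prove that it converges from a positive feasible start when the step size is below a threshold depending on the instance, and they discuss counterexamples to unconditional convergence. We know of no bound like Theorem~\ref{thm:main} for it.

The first term of our potential is the usual relative entropy potential for Bregman proximal methods \cite{CT93} and for Sinkhorn's algorithm \cite{AWR17,Leg21}. Multiplicative updates of Lagrange multipliers are also classical, as in the exponential multiplier method \cite{TB93}. To our knowledge, the new ingredients are the use of the Sinkhorn ratio itself as the price multiplier and the resulting exact cancellation.

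\section{Overview}
\label{sec:overview}

Section~\ref{sec:reformulation} recalls the penalized objective and states the main theorem. Section~\ref{sec:notation} fixes conventions. We prove the theorem in Section~\ref{sec:algorithm} and treat rounding in Section~\ref{sec:rounding}.

\subsection{$\ell_1$-regression formulation}
\label{sec:reformulation}

Let $\Delta$ be the set of nonnegative $n\times n$ matrices whose entries sum to one. Following \cite{JST19}, we minimize over $\Delta$ the function
\begin{equation}
\label{eq:F}
F(X):=\inprod{C}{X}+2L\left(\norm{X\1-r}_1+\norm{X^\top\1-c}_1\right).
\end{equation}
In the notation of that paper, $F$ is $d^\top x+2\norm{d}_\infty\norm{Ax-b}_1$. There $x$ and $d$ are $X$ and $C$ written as vectors, $A$ is the incidence matrix of the complete bipartite graph, and $b=(r,c)$. The link with \eqref{eq:ot} is a known rounding step, which we prove in Appendix~\ref{app:rounding} for completeness.

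\begin{theorem}[Rounding guarantee, after \cite{AWR17}]
\label{thm:rounding}
Given $X\in\Delta$, Algorithm~\ref{alg:round} returns $\hat X\in\urc$ with $\inprod{C}{\hat X}\le F(X)$, in $O(1)$ depth and $O(n^2)$ work.
\end{theorem}

Thus $F\ge\opt$ on $\Delta$. Since $F$ equals the transport cost on $\urc$, we get $\min_\Delta F=\opt$. Moreover, any $\epsilon$-approximate minimizer of $F$ rounds to an $\epsilon$-approximate transportation plan. It therefore suffices to prove the following.

\begin{theorem}[Approximate $\ell_1$ regression over the simplex]
\label{thm:main}
After $T=\lceil 4L(1+2\log n)/\epsilon\rceil$ iterations, Algorithm~\ref{alg:main} returns $\bar X\in\Delta$ with
\[
F(\bar X)\le\opt+\epsilon=\min_{X\in\Delta}F(X)+\epsilon.
\]
The algorithm is deterministic, with depth $O(L\log n/\epsilon)$ and work $O(n^2L\log n/\epsilon)$.
\end{theorem}

\subsection{Notation}
\label{sec:notation}

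We write $\1$ for an all-ones vector, $\inprod{\cdot}{\cdot}$ for the sum of entrywise products, and $\circ$ for the entrywise product. Division, $\exp$, $\log$, $\min$ and inequalities act entrywise on vectors and matrices, and $\log$ is natural. Let $v^+:=\max(v,0)$. If the entries of $v$ sum to zero, then $\inprod{\1}{v^+}=\frac12\norm{v}_1$. We will use
\begin{equation}
\label{eq:log}
\log s\le s-1\qquad(s>0).
\end{equation}

Our model of computation is that of \cite{JST19}. Arithmetic, $\exp$ and $\log$ are exact. An entrywise operation or a matrix-vector product, such as taking row or column sums, counts as one unit of depth. If sums are instead charged the depth of a binary tree, the depth bounds of both papers are multiplied by $O(\log n)$.

\section{Main Algorithm}
\label{sec:algorithm}

Section~\ref{ssec:framework} gives the algorithm, states two lemmas, and deduces Theorem~\ref{thm:main}. Section~\ref{ssec:potential} proves the lemmas.

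Every plan in $\urc$ vanishes on the rows with $r_i=0$ and the columns with $c_j=0$. We delete these rows and columns, keep $n$ and $L$ at their original values, and pad the output with zeros. This changes neither $\opt$ nor the value of $F$ at the output. So in this section $r,c>0$, and matrices have at most $n$ rows and at most $n$ columns.

\subsection{Scaling Framework}
\label{ssec:framework}

\begin{algorithm}[H]
\caption{$\bar X=\texttt{Priced-Scaling}(C,r,c,T)$: Row and column scaling with prices}
\label{alg:main}
\begin{algorithmic}
\STATE $\eta\gets 1/(4L)$, \ $y_0\gets\1$, \ $P_0\gets n^{-2}\1\1^\top$.
\FOR{$t=0,\dots,T-1$}
\STATE $X_t\gets\diag{a_t}\left(P_t\circ\exp(-\eta C-\1y_t^\top)\right)$, with the vector $a_t$ chosen so that $X_t\1=r$.
\STATE $\rho_t\gets(X_t^\top\1)/c$.
\STATE $P_{t+1}\gets X_t\,\diag{\rho_t}^{-1}$.
\STATE $y_{t+1}\gets\rho_t\circ y_t$.
\ENDFOR
\STATE \textbf{return} $\bar X:=\frac1T\sum_{t=0}^{T-1}X_t$.
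\end{algorithmic}
\end{algorithm}

By induction, $X_t,a_t,\rho_t,P_t,y_t$ are all entrywise positive. Each $X_t$ has row sums $r$, so its entries sum to one. The entries of each $P_t$ sum to at most one: this is clear for $P_0$, and for $t\ge1$ the column sums of $P_t$ are $c$.

Fix an optimal plan $X^*\in\urc$, and define
\begin{equation}
\label{eq:phi}
\Phi_t:=-\inprod{X^*}{\log P_t}+\inprod{c}{y_t-\log y_t}.
\end{equation}
Then $\Phi_0=2\log n+1$. The decrease of this potential pays for excess cost, and what remains at the end pays for infeasibility.

\begin{lemma}[Cost]
\label{lem:cost}
For $0\le t<T$, we have $\eta\left(\inprod{C}{X_t}-\opt\right)\le\Phi_t-\Phi_{t+1}$.
\end{lemma}

\begin{lemma}[Feasibility]
\label{lem:feas}
We have $\frac T2\norm{\bar X^\top\1-c}_1\le\Phi_T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum Lemma~\ref{lem:cost} over $t$ and add Lemma~\ref{lem:feas}:
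\[
\eta T\left(\inprod{C}{\bar X}-\opt\right)+\frac T2\norm{\bar X^\top\1-c}_1\le\Phi_0=1+2\log n.
\]
Since $\bar X\1=r$ and $1/(2\eta)=2L$, the left side equals $\eta T(F(\bar X)-\opt)$. Hence
\[
F(\bar X)-\opt\le\frac{4L(1+2\log n)}{T}\le\epsilon.
\]
An iteration, including the update of a running sum for $\bar X$, consists of $O(1)$ entrywise operations and row or column sums. It takes $O(1)$ depth and $O(n^2)$ work.
\end{proof}

\subsection{Potential Analysis}
\label{ssec:potential}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let
\[
G:=\log X_t-\log P_t=(\log a_t)\1^\top-\eta C-\1y_t^\top.
\]
The column step subtracts $\1(\log\rho_t)^\top$ from $\log X_t$, and the price step adds $\log\rho_t$ to $\log y_t$. As $X^*$ has column sums $c$, these two changes cancel in \eqref{eq:phi}, leaving
\begin{equation}
\label{eq:drop}
\Phi_t-\Phi_{t+1}=\inprod{X^*}{G}-\inprod{c}{y_{t+1}-y_t}.
\end{equation}
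Applying \eqref{eq:log} to the entries of $P_t/X_t$ gives $\inprod{X_t}{G}\ge\1^\top(X_t-P_t)\1\ge0$. Therefore
\[
\inprod{X^*}{G}\ \ge\ \inprod{X^*-X_t}{G}\ =\ \eta\inprod{C}{X_t-X^*}+\inprod{y_t}{X_t^\top\1-c},
\]
where the term with $a_t$ vanishes because $X^*$ and $X_t$ have the same row sums. Finally,
\[
\inprod{y_t}{X_t^\top\1-c}=\inprod{y_t}{\rho_t\circ c-c}=\inprod{c}{y_{t+1}-y_t}.
\]
Substituting into \eqref{eq:drop} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feas}]
By \eqref{eq:log} and $\log y_T=\sum_{t<T}\log\rho_t$, we have entrywise
\[
T\left(c-\bar X^\top\1\right)=c\circ\sum_{t<T}(\1-\rho_t)\ \le\ -c\circ\log y_T\ \le\ c\circ(y_T-\log y_T).
\]
The right side is nonnegative by \eqref{eq:log}, so it also bounds the positive part of the left side. The entries of the left side sum to zero, so summing the positive parts gives
\[
\frac T2\norm{\bar X^\top\1-c}_1\le\inprod{c}{y_T-\log y_T}\le\Phi_T.
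\]
The last step holds because no entry of $P_T$ exceeds one, so $-\inprod{X^*}{\log P_T}\ge0$.
\end{proof}

\section{Rounding to $\urc$}
\label{sec:rounding}

The procedure below is that of \cite{AWR17}, with its row and column steps performed simultaneously. It shrinks the overfull rows and columns, then restores the missing mass with a rank-one matrix. A ratio with denominator zero is read as $1$.

\begin{algorithm}[H]
\caption{$\hat X=\texttt{Rounding}(X,r,c)$: Restoring the marginals}
\label{alg:round}
\begin{algorithmic}
\STATE $u\gets\min\left(\1,\,r/(X\1)\right)$, \ $v\gets\min\left(\1,\,c/(X^\top\1)\right)$, \ $Y\gets\diag{u}\,X\,\diag{v}$.
\STATE $e_r\gets r-Y\1$, \ $e_c\gets c-Y^\top\1$, \ $E\gets1-\1^\top Y\1$.
\STATE \textbf{return} $\hat X:=Y+e_re_c^\top/E$, or $\hat X:=Y$ if $E=0$.
\end{algorithmic}
\end{algorithm}

\appendix

\section{Missing proof from Section~\ref{sec:rounding}}
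\label{app:rounding}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
The choice of $u$ and $v$ gives $0\le Y\le X$, $Y\1\le r$ and $Y^\top\1\le c$. So $e_r$ and $e_c$ are nonnegative and each sums to $E$. It follows that $\hat X\in\urc$, and that $\hat X-Y$ is nonnegative with total mass $E$. Since $1-u_iv_j\le(1-u_i)+(1-v_j)$ for $u_i,v_j\in[0,1]$,
\begin{align*}
E=\sum_{i,j}X_{ij}(1-u_iv_j)
&\le\inprod{\1}{(X\1-r)^+}+\inprod{\1}{(X^\top\1-c)^+}\\
&=\tfrac12\left(\norm{X\1-r}_1+\norm{X^\top\1-c}_1\right).
\end{align*}
As $0\le C\le L$, we conclude that $\inprod{C}{\hat X}\le\inprod{C}{X}+LE\le F(X)$. The procedure uses $O(1)$ entrywise operations and row or column sums, which gives the depth and work bounds.
\end{proof}

\end{document}
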